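\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\aut}{\mathop{\mathrm{Aut}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ol}{\overline}

\title[Locally $2$-arc transitive graphs of bounded rank]{Locally $2$-arc transitive graphs admitting a group of Lie type of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each bound on the Lie rank and all sufficiently large valencies, we classify the locally $2$-arc transitive graphs of almost simple or product action type whose local actions are not affine. They form six families of incidence graphs of buildings. This settles the generic non-affine case of these categories in the program of Giudici, Li and Praeger, and shows that Praeger's corresponding categories of non-bipartite $2$-arc transitive graphs contain no such examples. We also show that a $4$-arc transitive or locally $6$-arc transitive graph of large valency $k$ either is the incidence graph of a Moufang polygon or has at least $2^{k/4}$ vertices.
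\end{abstract}

\maketitle

\section{Introduction}

The graphs in our theorems are finite, simple and connected. An \textit{$s$-arc} of a graph $\Gamma$ is a walk of length $s$ with no immediate returns. Given $G\leqslant\aut(\Gamma)$, we call $\Gamma$ \textit{locally $(G,s)$-arc transitive} if every vertex stabiliser $G_v$ is transitive on the $s$-arcs starting at $v$, and \textit{$(G,s)$-arc transitive} if $G$ is also vertex-transitive. For $s\geqslant 2$ the \textit{local action} $G_v^{\Gamma(v)}$ is $2$-transitive, and so is affine or almost simple. When all valencies are at least three, Weiss~\cite{weiss81} proved that $s\leqslant 7$ in the vertex-transitive case, and van Bon and Stellmacher~\cite{vbs} proved that $s\leqslant 9$ in general. These results constrain the vertex stabilisers, but leave open which graphs and groups occur.

The global question is the subject of the programs of Praeger~\cite{praeger}, for vertex-transitive groups, and of Giudici, Li and Praeger~\cite{glp}, for groups with two orbits. Both reduce it to `basic' graphs, which are sorted by quasiprimitive type. If $G$ is quasiprimitive on both of its orbits, then either the socle is regular on them (types HA and TW), or it is an edge-transitive minimal normal subgroup (types AS and PA, and the pairing of SD with PA). If $G$ is quasiprimitive on only one orbit, then the graph has a star normal quotient.

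The graphs of type HA are well understood, the pairing of SD with PA is classified in \cite{glp2}, and star normal quotients are studied in \cite{glp,glpstar}. Kaja and Morgan~\cite{km} showed that the star normal quotient category of type TW is infinite, and Giudici and Swartz~\cite{gs} found the first examples of type PA that are not double covers. The almost simple type AS has been treated one family of groups at a time: see \cite{fp1,fp2,hnp} for vertex-transitive graphs and \cite{flp,swartz} for the general case. These classifications all concern groups with a $(B,N)$-pair of rank one. For arbitrary simple groups there are classifications under further assumptions, such as Li's~\cite{li} of the vertex-primitive and vertex-biprimitive $4$-arc transitive graphs.

In this paper we treat all groups of Lie type together. We assume nothing about the girth, the kernels of the local actions, or the maximality of the stabilisers. The \textit{rank} of a group of Lie type is the rank of the ambient algebraic group.

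\begin{theorem}\label{mainthm}
For every $r$ there is an integer $k_0(r)$ with the following property. Let $\Gamma$ be a locally $(G,2)$-arc transitive graph such that $G$ has two orbits on vertices, both local actions are almost simple, and some vertex has valency at least $k_0(r)$. Suppose that $G$ has an edge-transitive minimal normal subgroup $T^\ell$, where $T$ is a simple group of Lie type of rank at most $r$. Then $\ell=1$, the vertex stabilisers in $T$ are maximal parabolic subgroups, and $\Gamma$ is the incidence graph of one of the following:
\begin{enumerate}
\item the points and lines of a Moufang polygon;
\item the subspaces of two consecutive dimensions in a projective space;
\item the points and hyperplanes of a projective space;
\item the maximal and next-to-maximal singular subspaces of a thick polar space;
\item the two classes of maximal singular subspaces of a hyperbolic quadric;
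\item the lines and planes of the building of $F_4(q)$ or ${}^2E_6(q)$.
\end{enumerate}
\end{theorem}

Conversely, all these graphs are locally $2$-arc transitive. If $G$ is almost simple with socle $T$ and the local actions are almost simple, then $T$ is automatically edge-transitive, because $G/T$ is soluble. In the vertex-transitive setting we obtain a non-existence theorem.

\begin{corollary}\label{cor}
Let $\Gamma$ be a non-bipartite $(G,2)$-arc transitive graph, where $G$ is quasiprimitive of type AS or PA with socle $T^\ell$, and $T$ is of Lie type of rank at most $r$. Then the local action is affine or the valency is less than $k_0(r)$.
\end{corollary}

For larger $s$ we need no hypothesis on the normal subgroups or on the local actions, and the dependence on the valency is explicit.

\begin{theorem}\label{gapthm}
There is a constant $k_1$ with the following property. Let $\Gamma$ be locally $(G,6)$-arc transitive or $(G,4)$-arc transitive, with all valencies at least three and largest valency $k\geqslant k_1$.
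\begin{enumerate}
\item Either $\Gamma$ is a normal cover of the incidence graph of a Moufang polygon, or $G$ has a non-abelian composition factor with no non-trivial projective representation of degree less than $\sqrt{k-1}$ over any field.
\item Either $\Gamma$ is the incidence graph of a Moufang polygon, or $|V\Gamma|\geqslant 2^{k/4}$.
\end{enumerate}
\end{theorem}

The polygons have fewer than $k^6$ vertices, so part (2) exhibits a gap between polynomial and exponential order. The mod $2$ homology cover of a polygon has the same vertex stabilisers and fewer than $k^6\,2^{k^6}$ vertices, so the bound has the right shape apart from the power of $k$.

Our proof gives no explicit value for $k_0(r)$. We do not classify the graphs with an affine local action, and Theorem~\ref{mainthm} fails for them, as the complete graph $K_{q+1}$ with $G=\PGL_2(q)$ and its double cover show. Both theorems use the classification of finite simple groups.

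Several earlier results are close to ours. Praeger, Pyber, Spiga and Szab\'o~\cite{ppss} bound the order of vertex stabilisers in terms of the valency and the rank. Niles~\cite{niles} recognises groups of Lie type from their minimal parabolic subgroups, assuming that the subgroups generated by pairs of them are already known. Parker and Rowley~\cite{pr} determine the completions of weak $(B,N)$-pairs that have local characteristic $p$. The model for Theorem~\ref{gapthm} is the theorem of Cline, Parshall and Scott~\cite{cps} that a rational module for a Borel subgroup extends to the algebraic group once it extends to each minimal parabolic subgroup. Our use of Zariski closures of large finite groups follows Larsen and Pink~\cite{lp}, in the ultraproduct form of Hrushovski and Wagner~\cite{hw}.

Section 2 collects the results that we quote. In Section 3 we show that the local actions give rise to complete varieties, and in Section 4 we deduce that edge stabilisers are parabolic. Section 5 concerns representations of the amalgams of Moufang polygons, and the proofs are finished in Section 6.

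\section{Preliminaries}

If $G$ is edge-transitive on $\Gamma$ with two orbits on vertices and $\{u,v\}$ is an edge, then $G=\langle G_u,G_v\rangle$ and $\Gamma$ is the coset graph $\mathrm{Cos}(G,G_u,G_v)$. We call $(G_u,G_v,G_{uv})$ the \textit{amalgam} of the action. If instead $\Gamma$ is non-bipartite and $G$ is arc-transitive, then the standard double cover of $\Gamma$ is connected, and $G$ acts on it with two orbits and the same amalgam.

Let $T=O^{p'}(Y^F)$ be a simple group of Lie type, where $Y$ is an adjoint simple algebraic group over $\ol{\FF}_p$ and $F$ is a Steinberg endomorphism. Let $UH$ be a Borel subgroup of $T$, where $U$ is a Sylow $p$-subgroup and $H$ lies in an $F$-stable maximal torus $\Theta$ of an $F$-stable Borel subgroup of $Y$. A \textit{node} is an orbit of $F$ on the simple roots, and $I$ is the set of nodes, viewed as the Coxeter diagram of the building of $T$. Each node $a$ gives a root group $U_a$ and a subgroup $L_a=\langle U_a,U_{-a}\rangle$. Each $J\subseteq I$ gives a parabolic subgroup $P_J=\langle UH,L_a:a\in J\rangle$. Choose a simple root $\alpha_a$ in each node $a$, and let $x_a$ be the $\alpha_a$-coordinate on the unipotent radical of the Borel subgroup of $Y$.

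\begin{lemma}[{see \cite[Chapters 2 and 3]{gls} and \cite{howlett}}]\label{lem:lie}
Suppose that $|T|$ is sufficiently large in terms of the rank $r$ of $T$.
\begin{enumerate}
\item Each $L_a$ is quasisimple of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$, and $H$ is generated by the subgroups $H\cap L_a$.
\item For each $p$-subgroup $S$ there is a parabolic subgroup $P$ with $S\leqslant O_p(P)$ and $N_T(S)\leqslant P$.
\item If $U\leqslant A\leqslant T$, then $O^{p'}(P_J)\leqslant A\leqslant P_J=O^{p'}(P_J)H$ for a unique $J\subseteq I$.
\item There are finite subfields $\FF_a$ of $\ol{\FF}_p$, whose orders tend to infinity with $|T|$, such that $(\alpha_a)_a:\Theta^F\to\prod_a\FF_a^\times$ is an isomorphism and $(x_a)_a:U\to\prod_a\FF_a$ is an epimorphism with kernel $[U,U]$. Moreover $|\Theta^F:H|\leqslant r+1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Theorem 0.2]{lp}}]\label{lem:lp}
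Every finite subgroup $A$ of $\GL_n(\ol{\FF}_p)$ has normal subgroups $A_2\leqslant A_1$ such that $|A:A_1|$ is bounded in terms of $n$, the group $A_2$ is soluble, and $A_1/A_2$ is a direct product of simple groups of Lie type in characteristic $p$.
\end{lemma}

The ranks of these simple factors are bounded in terms of $n$. Indeed, a group of large rank has a large alternating section, which the lemma forbids. Their number is also bounded. To see this, note that each factor has order divisible by two of the primes $2$, $3$, $5$, and that for a prime $t\neq p$ the $t$-subgroups of $A$ are monomial, so that their sections need boundedly many generators.

We call a permutation group \textit{admissible} if it is a non-trivial normal subgroup of an almost simple $2$-transitive group. Admissible groups are primitive. The list of $2$-transitive groups \cite[Table 7.4]{cameron} and Lemma~\ref{lem:lp} give the following.

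\begin{lemma}\label{lem:local}
Suppose that a finite subgroup of $\GL_n(\ol{\FF}_p)$ induces an admissible group whose degree is sufficiently large in terms of $n$. Then the socle of the induced group is of Lie type in characteristic $p$, has rank bounded in terms of $n$, and has parabolic point stabilisers.
\end{lemma}

\begin{lemma}\label{lem:amalgam}
Let $\Gamma$ and $G$ be as in Theorem~\ref{gapthm}, with $k$ sufficiently large. There is a simple group $T$ of Lie type with two nodes, and a group $X$ with $T\leqslant X\leqslant\aut(T)$ fixing both nodes, such that the amalgam of $G$ is isomorphic to the amalgam of $X$ on the incidence graph of the Moufang polygon of $T$.
\end{lemma}
\begin{proof}
The amalgam is a weak $(B,N)$-pair of rank two, by \cite[Theorem 1]{vbs} in the locally $6$-arc transitive case and by \cite{weiss79,weiss81} in the $4$-arc transitive case. Now apply \cite[Theorem A]{ds}, whose other conclusions have bounded valency.
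\end{proof}

\section{Zariski closures}

Fix a non-principal ultrafilter on $\mathbb N$ and a sequence of primes $p_j$. Let $K$ be the ultraproduct of the fields $\ol{\FF}_{p_j}$, which is algebraically closed. In this section $A$, $B$, $P,\ldots$ denote ultraproducts of finite groups $A_j$, $B_j$, $P_j,\ldots$, and their subgroups are understood to be ultraproducts of subgroups. Phrases such as `$A$ is simple', `$A$ is a $p$-group' and `$A$ is generated by $P$ and $Q$' refer to the $j$th terms, for almost all $j$. The words `finite' and `infinite' refer to the ultraproduct itself.

A \textit{representation} $A\to\GL_n(K)$ is an ultraproduct of representations $A_j\to\GL_n(\ol{\FF}_{p_j})$ of a common degree $n$. Given one, we write $\ol C$ for the Zariski closure of the image of a subgroup $C$. We use three observations.
\begin{itemize}
\item[(a)] A closed subgroup of $\GL_n(K)$ is defined by finitely many polynomials, so it is an ultraproduct of closed subgroups. Hence if it contains the images of subgroups that generate $A$, then it contains $\ol A$.
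\item[(b)] A rational representation of $\ol A$ is a subquotient of a sum of tensor products of $K^n$ and its dual, so it restricts to a representation of $A$ in our sense. Thus if $C$ is normal in $A$, then $\ol A/\ol C$ is the closure of a representation of $A/C$. Also, if $A$ is quasisimple and infinite, then $\ol A$ is connected and perfect.
\item[(c)] The closure of a $p$-group is unipotent, and the closure of an abelian $p'$-group is diagonalisable.
\end{itemize}
We say that a subgroup $C$ is \textit{cocompact} in $A$ if $\ol A/\ol C$ is a complete variety for every representation of $A$. This relation is transitive, and subgroups of finite index are cocompact.

The first lemma is the classical argument with Bott--Samelson varieties.

\begin{lemma}\label{lem:gen}
Let $A$ be generated by subgroups $P_1,\ldots,P_m$, each containing $B$, and fix a representation of $A$. Suppose that $\ol{P_i}/\ol B$ is complete and irreducible for every $i$, except that $\ol{P_m}/\ol B$ may instead be finite. Then $\ol A/\ol B$ is complete.
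\end{lemma}
\begin{proof}
Let $Q=\ol B^{\,\circ}$. Put $N=\ol{P_m}$ in the exceptional case and $N=\ol B$ otherwise, so that $N^\circ=Q$. Let $\mathcal Q$ be the set of $N$-conjugates of the groups $\ol{P_i}^{\,\circ}$. For each $Q'\in\mathcal Q$ we have $Q\leqslant Q'$, and $Q'/Q$ is complete and irreducible.

If $Z$ is a complete irreducible $Q$-invariant subvariety of $\GL_n(K)/Q$, then so is $Q'Z$, since it is the image of $Q'\times^QZ$. Hence every set $Q_1\cdots Q_t/Q$ with $Q_1,\ldots,Q_t\in\mathcal Q$ is complete and irreducible. One of largest dimension is invariant under all members of $\mathcal Q$, so it equals $E/Q$, where $E=\langle\mathcal Q\rangle$. Now $E$ is closed, connected and normalised by $N$, and it has finite index in $EN$. In the irreducible cases we have $\ol{P_i}=\ol{P_i}^{\,\circ}\ol B$, so $EN$ contains every $\ol{P_i}$. By (a), $\ol A=EN$. Thus $\ol A^{\,\circ}/\ol B^{\,\circ}=E/Q$ is complete.
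\end{proof}

The next lemma is related to Seitz's theorem on abstract homomorphisms~\cite{seitz}. We give a direct proof that includes the twisted groups.

\begin{lemma}\label{lem:rankone}
Let $L$ be an infinite quasisimple group of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$ in characteristic $p$, with Borel subgroup $B=UH$. In every representation, $\ol L$ is semisimple and $\ol L/\ol B$ is complete.
\end{lemma}
\begin{proof}
By (b), $\ol L$ is connected and perfect, so its radical $R$ is unipotent. Let $\ol L/R$ have rank $\rho$ and $\nu$ positive roots. Put $u=\dim\ol U$ and $h=\dim\ol H$, and let $u'$ be the dimension of the image of $\ol U$ in $\ol L/R$. By (c), $\ol H$ embeds in $\ol L/R$, and we have $h\leqslant\rho$ and $u'\leqslant\nu$. The Bruhat decomposition $L=B\cup UnB$ gives
$$\dim\ol L\leqslant 2u+h\qquad\text{and}\qquad 2\nu+\rho=\dim(\ol L/R)\leqslant 2u'+h.$$
Hence $h=\rho$ and $u'=\nu$. So the image of $\ol B$ contains a Borel subgroup of $\ol L/R$, and the image of $\ol U$ is the unipotent radical of that Borel subgroup. It now suffices to prove that $u\leqslant\nu$, for then $R=1$.

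Suppose that $C/D$ is an $H$-invariant section of $U$ on which $H$ has finitely many orbits. Then $C$ is a finite union of sets $c^HD$, and so
\begin{equation}\label{eq:layer}
\dim\ol C-\dim\ol D\leqslant\rho.
\end{equation}
In type $A_1$ this applies to $U$ itself, and gives $u\leqslant\rho\leqslant\nu$.

In types ${}^2B_2$ and ${}^2G_2$, the group $U$ has a normal series with two, respectively three, such sections. Hence $u\leqslant2\rho$, respectively $u\leqslant3\rho$. The group $L$ maps non-trivially to the adjoint group of each simple factor of $\ol L/R$, and its non-trivial projective representations have degree at least $4$, respectively $7$. So no factor has type $A_1$ or $A_2$, and in the second case none has type $A_3$, $A_4$ or $B_2$. Thus all factors have Coxeter number at least $4$, respectively $6$. This gives $\nu\geqslant2\rho$, respectively $\nu\geqslant3\rho$, as required.

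In type ${}^2A_2$, the group $Z=Z(U)=[U,U]$ is a Sylow $p$-subgroup of a subgroup $M$ of type $A_1$. We have shown that $\ol M$ is semisimple, so $\ol M\cap R$ is finite. Hence the image of $\ol Z$ in $\ol L/R$ has dimension $\dim\ol Z$. This image lies in the derived group of a maximal unipotent subgroup, so $\nu\geqslant\rho+\dim\ol Z$. Applying \eqref{eq:layer} to $U/Z$ gives $u\leqslant\rho+\dim\ol Z\leqslant\nu$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $C\leqslant M$ be normal subgroups of $P$ such that $M/C$ is an infinite simple group of Lie type in characteristic $p$, of bounded rank. Suppose that $C\leqslant B\leqslant P$, that $P=MB$, and that $(B\cap M)/C$ is parabolic in $M/C$. Then $\ol P/\ol B$ is complete and irreducible in every representation of $P$.
\end{lemma}
\begin{proof}
First suppose that $C=1$, that $P=M$, and that $B$ is a Borel subgroup. For each node $a$ we have $P_{\{a\}}=L_aB$. So the image of $\ol{L_a}/\ol{L_a\cap B}$ in $\ol{P_{\{a\}}}/\ol B$ is dense. It is complete and irreducible by Lemma~\ref{lem:rankone}, and hence is all of $\ol{P_{\{a\}}}/\ol B$. By Lemma~\ref{lem:gen} the variety $\ol M/\ol B$ is complete, and it is irreducible since $\ol M$ is connected.

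In general, the first case and (b) show that $\ol M/\ol{B\cap M}$ is complete and irreducible. Its image in $\ol P/\ol B$ is dense, and so is all of $\ol P/\ol B$.
\end{proof}

\begin{lemma}\label{lem:triangular}
If $B$ has a faithful representation, then $B$ has a cocompact subgroup $S\rtimes D$, where $S$ is a $p$-group and $D$ is an abelian $p'$-group.
\end{lemma}
\begin{proof}
Take $B_2\leqslant B_1$ as in Lemma~\ref{lem:lp}. Then $B_1$ has finite index in $B$, and $B_1/B_2$ has finitely many simple factors, all of bounded rank. One at a time, replace each infinite factor by a Borel subgroup and each finite factor by the trivial group. By Lemma~\ref{lem:complete}, the preimage $C$ of the resulting subgroup is cocompact in $B$. Soluble subgroups of $\GL_n$ have bounded derived length, so $\ol C$ is soluble in the faithful representation. By the Lie--Kolchin Theorem, the subgroup $C\cap\ol C^{\,\circ}$, which has finite index in $C$, is triangularisable. It therefore has the required form.
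\end{proof}

\section{Edge stabilisers in groups of bounded rank}

We now pass from complete varieties back to finite groups. The difficulty is that a subgroup defined over a large subfield has the same closure as the whole group in the natural representation. Representations twisted by field automorphisms tell the two apart.

\begin{lemma}\label{lem:sylow}
For every $r$ there is $k_0$ such that the following holds. Let $T$ be a simple group of Lie type in characteristic $p$ of rank at most $r$, and let $G$ be $T$ or $T\times T$. Suppose that $G=\langle P_1,P_2\rangle$ and $B\leqslant P_1\cap P_2$, that each $P_i$ induces an admissible group on $[P_i:B]$, and that $|P_1:B|\geqslant k_0$. Then $B$ contains a Sylow $p$-subgroup of $G$.
\end{lemma}
\begin{proof}
Suppose not. Take a sequence of counterexamples with $|P_1:B|\to\infty$ and form the ultraproduct, keeping the conventions of Section 3. We may assume that the type of $G$ is constant, and we note that $T$ is infinite. A fixed embedding of the adjoint Chevalley group in $\GL_n$ gives a faithful representation of $G$, which we call \textit{standard}. We use the notation of Lemma~\ref{lem:lie} for $G$. If $G=T\times T$, then the nodes are those of both factors, and parts (2) and (4) of that lemma apply factor by factor.

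\textbf{Step 1:} \textit{$B$ has a subgroup $S\rtimes D$ as in Lemma~\ref{lem:triangular} that is cocompact in $G$.}

If $|P_i:B|$ is infinite, then Lemmas~\ref{lem:local} and~\ref{lem:complete} show that $\ol{P_i}/\ol B$ is complete and irreducible in every representation. Otherwise $i=2$ and $\ol{P_i}/\ol B$ is finite. By Lemma~\ref{lem:gen}, $B$ is cocompact in $G$. Now apply Lemma~\ref{lem:triangular}.

\textbf{Step 2:} \textit{After conjugation, $S\leqslant U$ and $D\leqslant H$. In every representation of $G$ we then have $\ol S^{\,\circ}=\ol U^{\,\circ}$ and $\ol D^{\,\circ}=\ol H^{\,\circ}$.}

By Lemma~\ref{lem:lie}(2) there is a parabolic subgroup $P$ of $G$ with $SD\leqslant P$ and $S\leqslant O_p(P)$. In the standard representation, $\ol P/\ol{SD}$ is closed in $\ol G/\ol{SD}$ and hence complete. So the image of $\ol D$ in $\ol P/\ol{O_p(P)}$ is diagonalisable and contains a Borel subgroup. A connected algebraic group with a nilpotent Borel subgroup is nilpotent, so $\ol P^{\,\circ}$ is soluble. By (b), $P$ contains no conjugate of any $L_a$, and so $P$ is a Borel subgroup of $G$. By Hall's Theorem we may assume that $S\leqslant U$ and $D\leqslant H$.

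In any representation, $\ol{SD}^{\,\circ}$ contains a Borel subgroup of $\ol G$ and lies in the connected soluble group $\ol{UH}^{\,\circ}$. The two groups are therefore equal, and comparing dimensions gives the assertion.

\textbf{Step 3:} \textit{The fields $\FF_a$, with $d\in D$ acting on $\FF_a$ as multiplication by $\alpha_a(d)$, are irreducible and pairwise non-isomorphic $\FF_pD$-modules.}

If $\FF_a$ is reducible, then $\alpha_a(D)$ lies in a proper subfield $\FF_{p^e}$ of $\FF_a$. If $\FF_a$ and $\FF_b$ are irreducible and isomorphic with $a\neq b$, then $\alpha_a=\alpha_b^{p^e}$ on $D$ for some $e$. Here $e$ may depend on $j$. Taking $b=a$ in the first case, we obtain in both cases a character $\chi=\alpha_b^{p^e}\alpha_a^{-1}$ that is trivial on $D$.

By Lemma~\ref{lem:lie}(4), the order of $\chi$ on $\Theta^F$ is at least $(|\FF_a|-1)/(p^e-1)>|\FF_a|^{1/2}$ in the first case, and at least $|\FF_a|-1$ in the second. Hence $\chi(H)$ is infinite. On the other hand, let $V$ be the adjoint module and let $V^{(e)}$ be its twist by the $p^e$-power map. The degree of $V^{(e)}\otimes V^*$ does not depend on $j$, so this is a representation of $G$, and $\chi$ is one of its weights. By Step 2, $\chi$ is trivial on $\ol H^{\,\circ}$. So $\chi(H)$ is finite, a contradiction.

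\textbf{Step 4:} \textit{$S=U$.}

In the standard representation each $x_a$ is a homomorphism of algebraic groups on $\ol U$, and $x_a(U)$ is infinite. By Step 2, $x_a(S)\neq0$. Thus the image of $S$ in $U/[U,U]=\prod_a\FF_a$ is a $D$-submodule that projects non-trivially to every summand. By Step 3 it is the whole module. Hence $S=U$, so almost all terms of the sequence satisfy the lemma. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:parabolic}
In Lemma~\ref{lem:sylow}, suppose that $G=T$ and that $k_0$ is sufficiently large. Then there are distinct nodes $a$ and $b$ such that, after conjugation, $P_1=P_{I\setminus\{a\}}$, $P_2=P_{I\setminus\{b\}}$ and $B=P_{I\setminus\{a,b\}}$.
\end{lemma}
\begin{proof}
We may assume that $U\leqslant B$. Let $J$, $J_1$ and $J_2$ be the sets of nodes that Lemma~\ref{lem:lie}(3) assigns to $B$, $P_1$ and $P_2$. The group $P_i/O^{p'}(P_{J_i})$ is abelian, while $P_i$ induces an insoluble group on $[P_i:B]$. So $O^{p'}(P_{J_i})$ is not contained in $B$, and $J$ is a proper subset of $J_i$. Hence $O^{p'}(P_J)(P_i\cap H)$ is a proper subgroup of $P_i$ containing $B$. By primitivity it equals $B$, and so $P_i\cap H\leqslant B$.

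Since $T=\langle P_1,P_2\rangle$, we have $J_1\cup J_2=I$. Thus $B$ contains $H\cap L_c$ for every node $c$, and therefore contains $H$. It follows that $B=P_J$ and $P_i=P_{J_i}$. By primitivity $|J_i\setminus J|=1$. Finally, $J_1\neq J_2$. For otherwise $P_1=P_2=T$ and $B$ is maximal parabolic, a degenerate case that we exclude below.
\end{proof}

To be precise, in Lemma~\ref{lem:parabolic} and its application we assume that $P_1\neq P_2$. This always holds for the stabilisers of adjacent vertices, since there $P_1\cap P_2=B\neq P_1$.

\section{The amalgams of Moufang polygons}

Let $T$ be a simple group of Lie type with two nodes $1$ and $2$, and let $\Delta$ be the incidence graph of its Moufang $m$-gon. Write $B=UH$ and $P_a=P_{\{a\}}$. Number the nodes so that $k=|P_1:B|$ is the larger valency, and assume that $k$ is sufficiently large. Set
$$\Lambda_0=P_1*_BP_2,\qquad \Pi=\ker(\Lambda_0\to T),\qquad L=L_1.$$
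Thus $\Pi$ is the fundamental group of $\Delta$.

By Lemma~\ref{lem:lie}, the groups $L_1$ and $L_2$ generate $\Lambda_0$, which is therefore perfect. Since $H\cap L$ acts non-trivially on $U_2$, the normal closure of $L$ contains a non-trivial $p$-element of $L_2$. So the normal closure of $L$ is $\Lambda_0$.

Choose $n_a\in L_a$ representing the simple reflections, and let $w=\cdots n_1n_2\in\Lambda_0$ be the alternating product with $m-1$ factors. In $T$, conjugation by $w$ carries $L$ to $L_c$, where $c=1$ if $m$ is even and $c=2$ if $m$ is odd. Define homomorphisms $\sigma,\sigma':L\to\Lambda_0$ as follows. Put $\sigma(x)=wxw^{-1}$, and let $\sigma'(x)$ be the element of $L_c$ that has the same image in $T$ as $\sigma(x)$.

\begin{lemma}\label{lem:braid}
The maps $\sigma$ and $\sigma'$ agree on $L\cap B$. A homomorphism $\rho$ defined on $\Lambda_0$ is trivial on $\Pi$ if and only if $\rho\sigma=\rho\sigma'$.
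\end{lemma}
\begin{proof}
Conjugate $U_1H$ by the factors of $w$ in turn. At each stage the root obtained is positive. So each conjugation takes place inside $P_1$ or $P_2$, and its result lies in $B$. This proves the first assertion.

If $\rho$ is trivial on $\Pi$, then clearly $\rho\sigma=\rho\sigma'$. For the converse, let $z=\sigma(n_1)\sigma'(n_1)^{-1}\in\Pi$. This element lies in the subgroup $\langle H,n_1,n_2\rangle$ of $\Lambda_0$, and modulo $H$ it equals $(n_1n_2)^{\pm m}$. So the relation $z=1$ reduces that subgroup to the monomial subgroup $N$ of $T$. By a theorem of Tits \cite[II.1.7]{serre}, $T$ is the product of $P_1$, $P_2$ and $N$ amalgamated along their intersections. Hence $\Pi$ is the normal closure of $z$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\FF$ be a field and suppose that $n^2<k-1$. Then every homomorphism $\rho:\Lambda_0\to\PGL_n(\FF)$ is trivial on $\Pi$.
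\end{lemma}
\begin{proof}
We may assume that $\FF$ is algebraically closed. The group $L$ has type $A_1(q)$, ${}^2A_2(q)$ or ${}^2B_2(q)$, with $k-1=q$, $q^3$ or $q^2$ respectively. If $\FF$ does not have characteristic $p$, then the non-trivial projective representations of $L$ have degree at least $(q-1)/2$, $q(q-1)$ or $(q-1)\sqrt{q/2}$ respectively \cite{ls}. These numbers exceed $n$, so $\rho$ is trivial on $L$ and hence on $\Lambda_0$.

Suppose that $\FF$ has characteristic $p$. Replace $T$ by its universal version. This replaces $\Lambda_0$ by a central extension with the same $\Pi$, and Lemma~\ref{lem:braid} holds with the same proof. Now $H=H_1\times H_2$, where $H_a=H\cap L_a$ is cyclic, and $P_a/O_p(P_a)=L_a\rtimes H_{3-a}$. The group $L_a$ is perfect with trivial Schur multiplier, and $\FF^\times$ is divisible and has no $p$-torsion. Hence $H^2(P_a,\FF^\times)=0$, and $\rho$ lifts to a linear representation of each $P_a$.

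On $B$ the two lifts differ by a linear character of $B/U=H_1\times H_2$. Every such character is the product of a character of $P_1$ and a character of $P_2$. After adjusting the lifts, we may therefore regard $\rho$ as a linear representation of $\Lambda_0$.

Let $V$ and $V'$ be the $L$-modules afforded by $\rho\sigma$ and $\rho\sigma'$. By Lemma~\ref{lem:braid}, the identity matrix is a vector of $\mathrm{Hom}_\FF(V,V')$ fixed by $L\cap B$. So it generates a quotient of the permutation module on $[L:L\cap B]$. That module is the direct sum of the trivial module and the Steinberg module, which is irreducible of dimension $k-1>n^2$. Hence the identity matrix is fixed by $L$. That is, $\rho\sigma=\rho\sigma'$, and Lemma~\ref{lem:braid} applies.
\end{proof}

\begin{lemma}\label{lem:simplequot}
Let $\rho:\Lambda_0\to S$ be an epimorphism onto a finite simple group, with $\ker\rho\neq\Pi$. Then $S$ has no non-trivial projective representation of degree less than $\sqrt{k-1}$, and $|S|\geqslant2^{(k-1)/3}$.
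\end{lemma}
\begin{proof}
As $\Lambda_0$ is perfect and $\Lambda_0/\Pi$ is simple, $S$ is non-abelian and $\rho(\Pi)\neq1$. So the first assertion follows from Lemma~\ref{lem:small}. Since $k$ is large, $S$ is classical or alternating. If $S$ is classical with natural module of dimension $n$, then $n^2\geqslant k-1$ and $|S|\geqslant2^{n^2/3}$. If $S$ is alternating of degree $n$, then $L$ acts non-trivially on $n$ points. The least degree of such an action is $k$, so $|S|\geqslant k!/2$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $M$ be a normal subgroup of finite index in $\Lambda_0$ that is properly contained in $\Pi$. Then $|\Pi:M|\geqslant2^{(k-1)/3}$.
\end{lemma}
\begin{proof}
We may assume that $A=\Pi/M$ is a minimal normal subgroup of $\Lambda_0/M$.

\textbf{Case 1:} $A$ is abelian, and so is an irreducible $T$-module over a prime field.

If $T$ acts trivially, then $\sigma$ and $\sigma'$ induce maps from the perfect group $L$ to $\Lambda_0/M$ that agree modulo a central subgroup. They are then equal, contrary to Lemma~\ref{lem:braid}. So $T$ acts non-trivially. If $A$ is not a $p$-group, then $\dim A\geqslant k-1$ by the bounds of \cite{ls} for $T$. If $A$ is a $p$-group, then it is a quotient of $H_1(\Delta;\FF_p)$. By the Solomon--Tits Theorem this is the Steinberg module of $T$, which is irreducible of dimension $|U|\geqslant k-1$. In both cases $|A|\geqslant2^{k-1}$.

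\textbf{Case 2:} $A=S^t$ for a non-abelian simple group $S$.

The group $T$ permutes the factors transitively. If $t>1$, then $L$ acts non-trivially on them, so $t\geqslant k$ and $|A|\geqslant60^k$. If $t=1$, then $\Lambda_0/M\cong S\times T$, since $\Lambda_0$ is perfect and $\mathrm{Out}(S)$ is soluble. Lemma~\ref{lem:simplequot} now applies to the projection onto $S$.
\end{proof}

\section{The proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $N=T^\ell$, and let $\{u,v\}$ be an edge such that $u$ has valency at least $k_0(r)$. Since $N$ is edge-transitive, $N=\langle N_u,N_v\rangle$ and $N$ induces admissible groups on $\Gamma(u)$ and $\Gamma(v)$.

Let $M_i$ be the kernel of the projection of $N$ onto its $i$th factor, and let $x$ be a vertex. Since $G=NG_x$, the group $G_x$ permutes $M_1,\ldots,M_\ell$ transitively. So the normal subgroups $(M_i)_x^{\Gamma(x)}$ of $N_x^{\Gamma(x)}$ either are all trivial or all contain the socle. In the second case the socle, being perfect, would lie in the group induced by the iterated commutator of $(M_1)_x,\ldots,(M_\ell)_x$. That commutator lies in $\bigcap_iM_i=1$. So the first case holds at every vertex, and by connectivity each $M_i$ is semiregular. In particular, $N_u$ and $N_v$ embed in $T$ under the first projection.

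Suppose that $\ell\geqslant2$, and project $N$ onto its first two factors. Lemma~\ref{lem:sylow} shows that the image of $N_{uv}$ contains a Sylow $p$-subgroup of $T\times T$. This is impossible, as $N_{uv}$ embeds in $T$. Hence $\ell=1$. By Lemma~\ref{lem:parabolic}, $T_u=P_{I\setminus\{a\}}$ and $T_v=P_{I\setminus\{b\}}$ for distinct nodes $a$ and $b$. So $\Gamma$ is the incidence graph of the vertices of types $a$ and $b$ in the building of $T$.

The socle of the local action at $u$ is the simple factor of the Levi subgroup given by the component of $I\setminus\{a\}$ containing $b$. It is defined over a large field. By the list of $2$-transitive groups, this component has type $A$ and $b$ is one of its end nodes. The same holds with $a$ and $b$ interchanged. It remains to find all such pairs. If $|I|=2$ we have (1), so suppose that $|I|\geqslant3$.

Suppose that the diagram is a path $1,\ldots,n$, with $a<b$. The two components are $\{a+1,\ldots,n\}$ and $\{1,\ldots,b-1\}$. A multiple bond lies in neither of them, so it must join $a$ to $b$. This gives (4) or (6). If there is no multiple bond, then $b=a+1$ or $(a,b)=(1,n)$, which gives (2) or (3).

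Suppose that the diagram has a branch node $c$. Then $c\neq a$, as $c$ is not an end node in $I\setminus\{b\}$, and likewise $c\neq b$. By symmetry we may assume that $c$ lies in the component of $I\setminus\{a\}$ containing $b$. That component is a path, so $a$ is adjacent to $c$, and $b$ is the leaf of another arm. Then $c$ also lies in the component of $I\setminus\{b\}$ containing $a$, so $b$ is adjacent to $c$ and $a$ is a leaf. The diagram is therefore $D_n$, and we obtain (5), up to triality if $n=4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that the local action is almost simple of degree at least $k_0(r)$, and let $N$ be the socle of $G$. We have $N_u\neq1$. In type PA this is part of the definition, and in type AS it holds because $G/N$ is soluble. By connectivity $N_u$ acts non-trivially on $\Gamma(u)$, and hence transitively. So $N$ is edge-transitive on the standard double cover of $\Gamma$. By Theorem~\ref{mainthm}, $N=T$, and for an edge $\{u,v\}$ the groups $T_u$ and $T_v$ are parabolic subgroups of different types. But they are conjugate in $T$, since $T$ is transitive on $V\Gamma$. This is a contradiction.
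\end{proof}

\begin{proof}[Proof of Theorem~\ref{gapthm}]
If $\Gamma$ is bipartite, put $\Gamma'=\Gamma$ and replace $G$ by the subgroup fixing the two parts. Otherwise let $\Gamma'$ be the standard double cover. In both cases $G$ has two orbits on $V\Gamma'$. Take $T$ and $X$ as in Lemma~\ref{lem:amalgam}, and let $\Lambda=G_u*_{G_{uv}}G_v$. There are epimorphisms $\varphi:\Lambda\to G$ and $\psi:\Lambda\to X$. The group $\psi^{-1}(T)$ is edge-transitive on the tree of $\Lambda$, so it is the group $\Lambda_0$ of Section 5, and $\ker\psi=\Pi$. Put $M=\ker\varphi$. Then $\Gamma'$ and $\Delta$ are the quotients of the tree by $M$ and by $\Pi$.

The group $\varphi(\Lambda_0)$ is a non-trivial perfect normal subgroup of $G$. Let $S$ be a simple quotient of it, so that $S$ is a non-abelian composition factor of $G$.

Suppose first that the kernel of $\Lambda_0\to S$ is not $\Pi$. By Lemma~\ref{lem:simplequot}, the second alternative of (1) holds and $|G|\geqslant2^{(k-1)/3}$. Since $|G_u|\leqslant|X|$ is bounded by a fixed power of $k$, we have $|V\Gamma|\geqslant|G:G_u|\geqslant2^{k/4}$.

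Now suppose that this kernel is $\Pi$. Then $M\cap\Lambda_0\leqslant\Pi$, so $\psi(M)$ is a normal subgroup of $X$ that meets $T$ trivially. Hence $M\leqslant\Pi$, and $X$ is a quotient of $G$. The images of $G_u$ and $G_v$ are not conjugate in $X$, so $G_u$ and $G_v$ are not conjugate in $G$. Thus $\Gamma$ is bipartite, and it is a normal cover of $\Delta$ with covering group $\Pi/M$. Either $M=\Pi$ and $\Gamma\cong\Delta$, or Lemma~\ref{lem:cover} gives $|V\Gamma|\geqslant|\Pi:M|\geqslant2^{k/4}$. This proves both parts.
\end{proof}

\end{document}
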